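# General formulas for compound channel capacity with deterministic codes and arbitrary receiver information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loyka and Charalambous stated a general formula for the capacity of a compound channel whose state is known to the receiver. We show that the formula is false for deterministic codes and that it equals the random-code capacity. We then prove general formulas for the deterministic capacity, under both average and maximal error. They hold for arbitrary state sets and for full, partial or no state information at the receiver. For exponentially many states we obtain simpler formulas, which extend results of Csiszár–Narayan and Csiszár–Körner to channels with arbitrary memory. We also find sharp growth conditions under which the original formula is valid.

## 1. Introduction

### Previous results

Verdú and Han [2] expressed the capacity of an arbitrary known channel through its information density. Han [3, Theorem 3.3.5] treated compound channels. As explained in [1], his result gives reliability uniformly in the state only for finite state sets.

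Loyka and Charalambous [1, Theorem 1] state that, for an arbitrary state set with the state known to the receiver, the deterministic capacity under average or maximal error is

$$
C_{\rm LC}=\sup_{\mathbf P}\ \sup\Big\{R:\ \sup_s\Pr[i_s(X^n;Y^n)\le nR]\to0\Big\}. \tag{1}
$$

Here $\mathbf P=(P_n)$ is a sequence of input laws and $i_s$ is the information density in state $s$. They note that (1) fails when the receiver does not know the state. This is the most general formula I know of, and it is still cited as established [11].

Without receiver information, the closest results concern arbitrarily varying channels (AVCs).

- For memoryless AVCs, Csiszár and Narayan [4] characterized the average-error capacity using symmetrizability.
- For memoryless AVCs under maximal error, Csiszár and Körner [5] proved an achievable rate that is the minimum of an information term and a confusability term.
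- Kosut and Kliewer [6] proved a one-shot average-error achievability bound for finite state sets $S$. It involves auxiliary tests, and it multiplies a pairwise error probability by a factor of order $\log|S|$.

### Formula (1) is false

**Example 1.** Let the inputs and outputs be $\{0,1\}^n$. A state is a partition of $\{0,1\}^n$ into pairs. The output is the lexicographically smaller word in the pair containing the input.

Under the uniform input, $i_s=(n-1)\log2$ in every state, so $C_{\rm LC}=\log2$. However, for any code with $M\ge2$ messages, some state pairs the codewords with one another. At most $\lceil M/2\rceil$ outputs can then occur, so the average error is at least $1/3$, even if the receiver knows the state. **The deterministic capacity is zero.**

The gap in [1] is in the proof of its compound Feinstein lemma (Lemma 6 in the appendix of the arXiv version). The proof passes from "every input is bad for some state" to "some state is bad for every input".

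The example also limits what a correct formula can look like. For every input law $P$ and state $s$, each output has at most two preimages, so

$$
\Pr\big[\,|i_s(X;Y)+\log P(X)|\ge t\,\big]\le2e^{-t}.
$$

Thus $n^{-1}i_s$ agrees asymptotically with its value for the noiseless channel, uniformly in $P$ and $s$. The limiting information spectra therefore do not determine the deterministic capacity.

### What is new

- **Theorem 1** gives the deterministic capacities for arbitrary state sets and removes the assumption that the receiver knows the state.
- **Theorem 2** gives simpler formulas when $\log|S_n|=O(n)$, and shows that this hypothesis is sharp.
- **Theorem 3** identifies what (1) measures and gives sharp conditions for it to equal the deterministic capacities.

No stationarity, ergodicity or information stability is assumed. Like those of [1, 2], the formulas are multi-letter. I make no claim of a single-letter solution; the maximal-error problem contains Shannon's zero-error problem [7].

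## 2. Setting and results

Logarithms are natural, and the blocklength index $n$ is usually suppressed.

For each $n$ we are given standard Borel spaces $\mathsf X,\mathsf Y$, a nonempty state set $S$, channels $W_s$ from $\mathsf X$ to $\mathsf Y$, and a map $\sigma$ on $S$. The receiver observes $o=(z,y)$, where $z=\sigma(s)$ is the *label*. Full state information means $\sigma(s)=s$, and none means that $\sigma$ is constant. A fixed state set, as in [1], is obtained by taking $\prod_nS_n$.

We assume that the channels with a given label $z$ have jointly measurable densities with respect to a $\sigma$-finite measure $\mu_z$. This is automatic for countable $\mathsf Y$. We regard $W_s$ as a channel with output $o$ and density $w_s(o|x)$, and write $\int do$ for $\sum_z\int d\mu_z$. Each channel below uses finitely many labels, so measurability is needed only for each fixed label.

A code consists of words $x_1,\dots,x_M$ and disjoint decoding sets $D_1,\dots,D_M$. Put $e_s(m)=W_s(D_m^c|x_m)$. Each capacity is the supremum of $\liminf n^{-1}\log M_n$ subject to a reliability condition:

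- $C_{\max}$ requires $\sup_s\max_me_s(m)\to0$.
- $C_{\rm av}$ requires $\sup_sM^{-1}\sum_me_s(m)\to0$.
- $C_{\rm ran}$ requires $\sup_s\mathbb E\,M^{-1}\sum_me_s(m)\to0$, for a randomly drawn code known to both ends.

### Two families of channels

For a finitely supported law $q$ on $S$, let $W_q=\sum_sq(s)W_s$.

- $\mathcal V_{\rm av}$ consists of the channels $W_q$ with $q$ supported on states that share a label.
- $\mathcal V_{\max}$ consists of the channels $x\mapsto W_{U(x)}(\cdot|x)$, where $U$ is a measurable map from $\mathsf X$ to the laws on some finite subset of $S$.

With full state information, $\mathcal V_{\rm av}=\{W_s\}$. The family $\mathcal V_{\max}$ is convex.

### Two rates

Throughout, $X,X'$ are independent with law $P$. For a channel $V$ with density $v$, put $v_P(o)=\mathbb E\,v(o|X)$ and $i_V(x;o)=\log(v(o|x)/v_P(o))$. Define

$$
I(\mathbf P;\mathcal V)=\sup\Big\{R:\ \sup_{V\in\mathcal V}\Pr[i_V\le nR]\to0\Big\},
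$$

where the probability is under input $P$ and channel $V$. This rate is nonnegative, since $\Pr[i_V\le-t]\le e^{-t}$.

For a level $L>0$, let $T_V(x)=\{o:v(o|x)>Lv_P(o)\}$, and put

$$
a_V(x)=V(T_V(x)^c\,|\,x),\qquad b_V(x,x')=V(T_V(x)\cap T_V(x')\,|\,x).
$$

These are the miss and collision probabilities of threshold decoding. Markov's inequality gives

$$
P\{x:o\in T_V(x)\}\le1/L\quad\text{for every }o. \tag{2}
$$

Hence $\mathbb E\,b_V(X,X')\le1/L$. Also $\mathbb E\,a_V(X)=\Pr[i_V\le\log L]$.

An *$\varepsilon$-bracket* is a pair $(A,B)$ of measurable $[0,1]$-valued functions with

$$
\mathbb EA(X)\le\varepsilon,\qquad\mathbb EB(X,X')\le1/L.
$$

It *covers* $V$ if $a_V\le A$ and $b_V\le B$ pointwise. Let $N(P,L,\varepsilon)$ be the least number of $\varepsilon$-brackets needed to cover all of $\mathcal V$, or $\infty$ if no finite cover exists. This is a one-sided version of the bracketing numbers of empirical process theory.

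Define $J(\mathbf P;\mathcal V)$ to be the supremum of $\liminf n^{-1}\log L_n$ over sequences $L_n\to\infty$ such that

$$
\log N(P_n,L_n,\varepsilon)=o(L_n)\quad\text{for every }\varepsilon\in(0,1). \tag{3}
$$

Empty suprema are $0$. In effect, $I$ asks that every channel have a bracket, while $J$ also asks that $e^{o(L_n)}$ brackets suffice.

**Theorem 1 (general formulas).** For every state set and every label map,

$$
C_{\rm av}=\sup_{\mathbf P}J(\mathbf P;\mathcal V_{\rm av}),\qquad
C_{\max}=\sup_{\mathbf P}J(\mathbf P;\mathcal V_{\max}),\qquad
C_{\rm ran}=\sup_{\mathbf P}I(\mathbf P;\mathcal V_{\rm av}).
$$

The two deterministic formulas are the main claim. The third follows from standard minimax and random-coding arguments.

### Exponentially many states

Let $\omega(Q,Q')=\int\min(dQ,dQ')$ be the overlap of two laws. For finite $S$, define

$$
\theta(P)=\sup_U\ \mathbb E\,\omega\big(W_{U(X')}(\cdot|X),\,W_{U(X)}(\cdot|X')\big),
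$$

$$
\chi(x,x')=\max_{q,q'}\ \omega\big(W_q(\cdot|x),\,W_{q'}(\cdot|x')\big),
$$

$$
\Delta(\mathbf P)=\inf_{\varepsilon>0}\ \liminf_n\ -\tfrac1n\log\Pr[\chi(X,X')>\varepsilon].
$$

Here $q,q'$ are laws on $S$, and $U$ is a measurable map from $\mathsf X$ to such laws. The number $\theta$ measures approximate symmetrizability. The rate $\Delta$ is the exponent of the probability that two random inputs are confusable.

**Theorem 2.** If $\log|S_n|=O(n)$, then

$$
C_{\rm av}=\sup_{\mathbf P:\ \theta(P_n)\to0}I(\mathbf P;\mathcal V_{\rm av}),\qquad
C_{\max}=\sup_{\mathbf P}\min\{I(\mathbf P;\mathcal V_{\max}),\ \Delta(\mathbf P)\}.
$$

For every sequence $\ell_n\to\infty$, both formulas fail for some channel with $\log|S_n|=O(n\ell_n)$.

The hypothesis covers every AVC with a finite per-letter state alphabet, with arbitrary memory and arbitrary constraints on the input and state sequences.

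### When formula (1) is valid

Let $K_n(\varepsilon)$ be the least size of an $\varepsilon$-net in $S_n$ for the distance $\sup_x\|W_s(\cdot|x)-W_{s'}(\cdot|x)\|_{\rm TV}$, where the laws are taken on $\mathsf Y$. Put

$$
\kappa=\sup_{\varepsilon>0}\ \limsup_n\ \tfrac1n\log\log(3K_n(\varepsilon)).
$$

**Theorem 3.** Suppose the receiver knows the state.

(a) $C_{\rm LC}=C_{\rm ran}$.

(b) If $\kappa<C_{\rm LC}$, then $C_{\rm av}=C_{\rm LC}$. There is a binary additive-noise channel with $\kappa=C_{\rm LC}>0$ and $C_{\rm av}=0$.

(c) If $|S_n|$ is bounded, then $C_{\max}=C_{\rm LC}$. For any positive integers $k_n\to\infty$, there is a binary channel with $|S_n|\le k_n$, $C_{\rm LC}=\log2$ and $C_{\max}=0$.

The first assertion of (c) is essentially Han's finite-state result.

## 3. Tools

We use the following case of Fan's minimax theorem [10]. Let $K$ be a compact convex subset of a Hausdorff topological vector space and let $C$ be convex. If $f:K\times C\to\mathbb R$ is affine in each variable and continuous in the first, then $\min_K\sup_Cf=\sup_C\min_Kf$. Our sets $K$ are bounded, convex, weak\*-closed subsets of $L^\infty$ spaces, or products of such sets.

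To prove that a rate is achievable, it suffices to obtain error $O(\delta)$ for every fixed small $\delta>0$ and all large $n$. One then lets $\delta$ decrease slowly.

**Merging.** Suppose a code has average error at most $\lambda\le1/2$ under every channel in a family. Messages sharing a word have success probabilities summing to at most $1$, so there are at least $M/2$ distinct words. Merging equal words, and their decoding sets, gives a code with distinct words and average error at most $2\lambda$.

**Lemma 1 (standard Chernoff bounds).**

(i) If $\xi_j\in[0,1]$ are adapted, with conditional means $p_j$ given the past, then
$$\Pr\Big[\sum\xi_j\ge2\sum p_j+t\Big]\le e^{-t}.$$

(ii) If $\xi_j\in[0,\eta]$ are independent and $\sum\mathbb E\xi_j\le\nu$, where $0<\nu<t$, then
$$\Pr\Big[\sum\xi_j\ge t\Big]\le(e\nu/t)^{t/\eta}.$$

*Proof.* For (i), $e^{\xi}\le1+2\xi$ on $[0,1]$ gives $\mathbb E\exp\sum(\xi_j-2p_j)\le1$. For (ii), use $\mathbb E\exp(u\sum\xi_j/\eta)\le\exp((e^u-1)\nu/\eta)$ with $e^u=t/\nu$. In both cases apply Markov's inequality. ∎

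**Lemma 2 (the Verdú–Han bound [2]).** Suppose a code, possibly random, has average error at most $\lambda$ under $V$. If $P$ is the law of the transmitted word, then
$$\Pr[i_V\le\log L]\le\lambda+L/M.$$

*Proof.* The probability that decoding is correct and $i_V\le\log L$ is at most $\mathbb E\,M^{-1}\sum_m\int_{D_m}Lv_P\,do\le L/M$. ∎

**Lemma 3 (one test for all states).** Let $\mathcal V=\mathcal V_{\rm av}$, or let $\mathcal V=\mathcal V_{\max}$ with $S$ finite. Suppose $\Pr[i_V\le\log L]\le\varepsilon$ for all $V\in\mathcal V$. Then there are jointly measurable sets $T(x)$ such that

$$
P\{x:o\in T(x)\}\le2/L\ \text{ for all }o,\qquad
\mathbb E\,V(T(X)^c|X)\le2\varepsilon\ \text{ for all }V\in\mathcal V.
$$

*Proof.* For $\mathcal V_{\rm av}$, treat each label separately. In either case we then have a convex family dominated by a $\sigma$-finite measure $\mu$.

Let $K$ consist of the $\phi\in L^\infty(P\times\mu)$ with $0\le\phi\le1$ and $\mathbb E\,\phi(X,o)\le1/L$ for almost every $o$. Put
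$$f(\phi,V)=\mathbb E\int(1-\phi(X,o))\,v(o|X)\,do.$$
By (2), the indicator of $T_V$ lies in $K$, and it gives $f\le\varepsilon$. By minimax, a single $\phi\in K$ has $f(\phi,V)\le\varepsilon$ for all $V$. Set $\phi=0$ on the exceptional null set of outputs, and take $T(x)=\{o:\phi(x,o)>1/2\}$. ∎

**Lemma 4 (one decoder for all states).** Let $\star\in\{{\rm av},\max\}$ and $\lambda\le1/4$. Suppose that for every $V\in\mathcal V_\star$ the words $x_1,\dots,x_M$ have a decoder, depending on $V$, with average error at most $\lambda$. Then the compound channel has a code with at least $M/4$ words and error at most $8\lambda$ under criterion $\star$.

*Proof.* The hypothesis extends to the convex hull of $\mathcal V_\star$. Indeed, $\mathcal V_{\max}$ is already convex. A mixture of members of $\mathcal V_{\rm av}$ can be written as a mixture of members with distinct labels, and the receiver observes the label.

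A randomized decoder is a tuple $\phi_1,\dots,\phi_M\ge0$ with $\sum_m\phi_m\le1$. These tuples form a compact convex subset of $\prod_zL^\infty(\mu_z)^M$. The average error
$$1-\frac1M\sum_m\int\phi_m(o)\,v(o|x_m)\,do$$
is affine in each of $\phi$ and $V$, and continuous in $\phi$. By minimax, one randomized decoder has average error at most $\lambda$ for all $V$.

Choose versions of the $\phi_m$ that satisfy the constraints everywhere. The sets $\{\phi_m>1/2\}$ are disjoint and give average error at most $2\lambda$. Merging leaves $M'\ge M/2$ distinct words with average error at most $4\lambda$ for all $V\in\mathcal V_\star$. This settles $\star={\rm av}$.

For $\star=\max$, a channel in $\mathcal V_{\max}$ can select a separate state for each of these words. Hence $\sum_m\sup_se_s(m)\le4\lambda M'$. At least half the words have $\sup_se_s(m)\le8\lambda$, and we keep those. ∎

## 4. Proof of Theorem 1

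The following lemma replaces the compound Feinstein lemma of [1].

**Lemma 5.** Let $\mathcal V$ be any family of channels. Suppose that
$$M\le\delta^2L\qquad\text{and}\qquad\log N(P,L,\delta)<\delta M.$$
Then there are words $x_1,\dots,x_M$ that have, for each $V\in\mathcal V$, a decoder with average error at most $7\delta$.

*Proof.* Fix a cover by $N=N(P,L,\delta)$ brackets. For a bracket $(A,B)$, define
$$\mathcal H=\{x':\mathbb EB(X,x')>\delta/M\}.$$
By Markov's inequality, $P(\mathcal H)\le M/(\delta L)\le\delta$.

Draw $X_1,\dots,X_M$ independently from $P$, and put

$$
\xi_m=\min\Big\{1,\ \mathbf 1_{\mathcal H}(X_m)+A(X_m)+\sum_{l<m:\ X_l\notin\mathcal H}B(X_m,X_l)\Big\}.
$$

Given $X_1,\dots,X_{m-1}$, the mean of $\xi_m$ is at most $3\delta$. Lemma 1(i) gives $\Pr[\sum_m\xi_m\ge7\delta M]\le e^{-\delta M}$. Since $Ne^{-\delta M}<1$, some realization has $\sum_m\xi_m<7\delta M$ for all $N$ brackets. Fix this realization.

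Given $V$, choose a bracket covering it. Decode $o$ to the least $m$ with $x_m\notin\mathcal H$ and $o\in T_V(x_m)$. Message $m$ can be decoded wrongly only in the following cases:

- $x_m\in\mathcal H$;
- $o\notin T_V(x_m)$;
- $o\in T_V(x_m)\cap T_V(x_l)$ for some $l<m$ with $x_l\notin\mathcal H$.

Its error probability is therefore at most $\xi_m$. ∎

**Deterministic achievability.** Suppose (3) holds for $\mathcal V_\star$. Fix $\delta\le1/28$ and let $M=\lfloor\delta^2L_n\rfloor$. Lemma 5 applies for all large $n$. Lemma 4 then gives at least $M/4$ words with error at most $56\delta$ under criterion $\star$. Thus $C_\star\ge\liminf n^{-1}\log L_n$.

**Deterministic converse.** We may assume $C_\star>0$. Take codes with $M\to\infty$ and error $\lambda\to0$ under criterion $\star$. By merging, we may assume that the words form a set $\mathcal C$ of size $M$. The average error is at most $\lambda$ under every $V\in\mathcal V_\star$.

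Let $P$ be uniform on $\mathcal C$ and let $L=M/2$. Then

$$
T_V(x_m)=\Big\{o:\ v(o|x_m)>\sum_{l\ne m}v(o|x_l)\Big\}.
$$

These sets are disjoint. Let $B$ be $0$ on pairs of distinct codewords and $1$ elsewhere. Then $b_V\le B$ for every $V$, and $\mathbb EB=1/M\le1/L$.

Splitting $T_V(x_m)^c$ according to whether the output lies in $D_m$ gives

$$
\mathbb E\,a_V(X)\le\lambda+\frac1M\sum_m\int_{D_m}\sum_{l\ne m}v(o|x_l)\,do\le2\lambda.
$$

Fix $\varepsilon\in(0,1)$ and put $\rho=4\lambda/\varepsilon$, which tends to $0$. For each $V$, at most $\rho M$ codewords have $a_V(x)>\varepsilon/2$.

For each $E\subseteq\mathcal C$ with $|E|\le\rho M$, let $A_E$ equal $\varepsilon/2$ on $\mathcal C\setminus E$ and $1$ elsewhere. For large $n$ we have $\mathbb EA_E\le\varepsilon/2+\rho\le\varepsilon$. So the pairs $(A_E,B)$ are $\varepsilon$-brackets, and they cover $\mathcal V_\star$. With $h$ the binary entropy function,

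$$
\log N(P,L,\varepsilon)\le\log\sum_{j\le\rho M}\binom Mj\le Mh(\rho)=o(L).
$$

Hence $J(\mathbf P;\mathcal V_\star)\ge\liminf n^{-1}\log M_n$.

**Random codes.** For the converse, apply Lemma 2 with $L=Me^{-n\gamma}$, $\gamma>0$, to each $V\in\mathcal V_{\rm av}$.

For achievability, let $0<R<R+\gamma<I(\mathbf P;\mathcal V_{\rm av})$. Take $T$ from Lemma 3 with $L=e^{n(R+\gamma)}$. Draw $M=\lceil e^{nR}\rceil$ words independently from $P$, and decode to the unique $m$ with $o\in T(X_m)$. In every state the expected error is at most $o(1)+2M/L$, which tends to $0$ uniformly. ∎

## 5. Proof of Theorem 2

Choose $c>0$ with $|S_n|\le e^{cn}$.

### Converses

Take codes with $M\to\infty$ and error $\lambda\to0$ under criterion $\star$. Let $P$ be the law of the transmitted word. By Lemma 2, $I(\mathbf P;\mathcal V_\star)\ge\liminf n^{-1}\log M_n$.

For $m\ne l$ and any laws $Q,Q'$, disjointness of the decoding sets gives

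$$
\omega(Q,Q')\le Q(D_m^c)+Q'(D_l^c). \tag{4}
$$

For average error, apply (4) with $Q=W_{U(x_l)}(\cdot|x_m)$ and $Q'=W_{U(x_m)}(\cdot|x_l)$, and average over $m,l$. This gives $\theta(P)\le2\lambda+1/M\to0$.

For maximal error, (4) gives $\chi(x_m,x_l)\le2\lambda$ for $m\ne l$. So $\Pr[\chi(X,X')>\varepsilon]\le1/M$ for large $n$, and $\Delta(\mathbf P)\ge\liminf n^{-1}\log M_n$.

### Common setup for achievability

Let $0<R<R+2\gamma<I(\mathbf P;\mathcal V_\star)$, and put $M=\lceil e^{nR}\rceil$ and $L=e^{n(R+2\gamma)}$. Take $T$ from Lemma 3, and write $\alpha_s(x)=W_s(T(x)^c|x)$.

Suppose we have words $x_m$ and sets $\Psi_{ml}$ such that $\Psi_{ml}\cup\Psi_{lm}$ is the whole output space whenever $l\ne m$. Then the sets

$$
D_m=T(x_m)\setminus\bigcup_{l\ne m}\big(T(x_l)\cap\Psi_{ml}\big)
$$

are disjoint, and

$$
e_s(m)\le\alpha_s(x_m)+\sum_{l\ne m}W_s\big(T(x_l)\cap\Psi_{ml}\,\big|\,x_m\big). \tag{5}
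$$

This type of decoder, and the forward and backward concentration argument below, come from [4, 6]. Here we construct the tests by minimax, and we use the rate slack $\gamma$ to absorb the factor $\log|S|$. Pairwise errors may then vanish arbitrarily slowly, as is needed to match the converses.

### Average error

Assume $\theta=\theta(P_n)\to0$. Lemma 3 gives $\max_s\mathbb E\,\alpha_s(X)\to0$.

*Step 1: a pairwise test.* Let $K$ consist of the $\psi\in L^\infty(P\times P\times do)$ with $0\le\psi\le1$ and $\psi(x,x',o)+\psi(x',x,o)=1$. Define

$$
f(\psi,U)=\mathbb E\int\psi(X,X',o)\,w_{U(X')}(o|X)\,do.
$$

Exchanging $X$ and $X'$ shows that

$$
2f(\psi,U)=\mathbb E\int\Big[\psi(X,X',o)\,w_{U(X')}(o|X)+\big(1-\psi(X,X',o)\big)\,w_{U(X)}(o|X')\Big]do.
$$

For fixed $U$, let $\psi$ select the smaller of the two densities, with value $1/2$ at ties. This $\psi$ lies in $K$ and has $f\le\theta/2$. By minimax, a single $\psi\in K$ has $f(\psi,U)\le\theta/2$ for all $U$.

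Replacing $\psi(x,x',o)$ by $\frac12(\psi(x,x',o)+1-\psi(x',x,o))$ makes the defining identity hold everywhere. Put

$$
\Psi(x,x')=\{o:\psi(x,x',o)\ge1/2\},\qquad g(x')=\max_s\mathbb E\,W_s(\Psi(X,x')|X).
$$

Taking $U(x')$ to be the point mass at a maximizing state gives $\mathbb Eg(X')\le\theta$.

*Step 2: the codebook.* Let $\eta=\sqrt\theta+1/n$, and let $P'$ be $P$ conditioned on $\{g\le\eta\}$. By Markov's inequality, $P'\le2P$ for large $n$. Draw $X_1,\dots,X_M$ independently from $P'$, and use $\Psi_{ml}=\Psi(X_m,X_l)$. Put

$$
k_s(x,x')=W_s\big(T(x')\cap\Psi(x,x')\,\big|\,x\big),\qquad
\bar k_s(x')=\int k_s(x,x')\,P'(dx).
$$

The variables $\bar k_s(X_l)$ are independent and lie in $[0,2\eta]$. By Lemma 3, their means sum to at most $4M/L\le8e^{-2n\gamma}$. For fixed $\delta>0$ and large $n$, Lemma 1(ii) gives

$$
\Pr\Big[\sum_l\bar k_s(X_l)\ge\delta\Big]\le\exp\Big(-\frac{n\gamma\delta}{2\eta}\Big). \tag{6}
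$$

*Step 3: the error.* By (5), $e_s(m)\le\xi_m+\xi'_m$, where

$$
\xi_m=\min\Big\{1,\ \alpha_s(X_m)+\sum_{l<m}k_s(X_m,X_l)\Big\},\qquad
\xi'_m=\min\Big\{1,\ \sum_{l>m}k_s(X_m,X_l)\Big\}.
$$

Reveal the words in increasing order for $(\xi_m)$ and in decreasing order for $(\xi'_m)$. Outside the event in (6), every conditional mean is at most $2\delta$ for large $n$. Apply Lemma 1(i) to both sequences with $t=\delta M$. The probability that the average error exceeds $10\delta$ in some state is at most

$$
e^{cn}\big(e^{-n\gamma\delta/(2\eta)}+2e^{-\delta M}\big).
$$

This tends to $0$, because $\eta\to0$ and $M\ge e^{nR}$. So $R$ is achievable.

### Maximal error

Assume also that $R<\Delta(\mathbf P)$. Applying Lemma 3 to the channel that selects a maximizing state for each input gives $\mathbb E\max_s\alpha_s(X)\to0$.

Fix $\delta>0$ and put $\varepsilon=\gamma\delta/(4c)$. Draw $X_1,\dots,X_M$ independently from $P$. Call $m$ *good* if:

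1. $\max_s\alpha_s(X_m)\le\delta$;
2. $\chi(X_m,X_l)\le\varepsilon$ for all $l\ne m$;
3. $\sum_{l\ne m}\min\{2\varepsilon,\ W_s(T(X_l)|X_m)\}<\delta$ for all $s$.

Condition 1 fails with probability $o(1)$ by Markov's inequality. Condition 2 fails with probability at most $M\Pr[\chi(X,X')>\varepsilon]=o(1)$.

Given $X_m$, the summands in condition 3 are independent, lie in $[0,2\varepsilon]$, and have total mean at most $2M/L$. By Lemma 1(ii), for large $n$ condition 3 fails with probability at most $e^{cn}e^{-n\gamma\delta/(2\varepsilon)}=e^{-cn}$.

Hence some realization has at least $M/2$ good indices. Keep only those words.

For each remaining pair $m<l$, condition 2 and minimax give a function $\psi(o)\in[0,1]$ with

$$
\int\psi\,dW_q(\cdot|x_m)+\int(1-\psi)\,dW_{q'}(\cdot|x_l)\le\varepsilon\quad\text{for all }q,q'.
$$

Let $\Psi_{ml}=\{\psi\ge1/2\}$, and let $\Psi_{lm}$ be its complement. Then $W_s(\Psi_{ml}|x_m)\le2\varepsilon$ for every state and every ordered pair. By (5) and conditions 1 and 3, the maximal error is at most $2\delta$. So $R$ is achievable.

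### Sharpness

We may assume that $\ell_n$ is an integer with $1\le\ell_n\le n$. Let $\mathsf X=\{0,1\}^n$, and let a state $s$ be an $\ell_n$-element subset of $\mathsf X$. On input $x$, the output is the unordered set $\{x,u\}$, with $u$ uniform on $s$. The receiver has no state information. Then $\log|S_n|\le n\ell_n\log2$.

Take $P$ uniform. Each output is compatible with at most two inputs. So for every $V\in\mathcal V_{\max}$, the posterior probability of the true input is at most $e^{-t}$ with probability at most $2e^{-t}$. Both rates $I(\mathbf P;\mathcal V_\star)$ therefore equal $\log2$.

Distinct inputs $x,x'$ have only one possible common output, $\{x,x'\}$, and it has probability at most $1/\ell_n$. Hence $\Delta(\mathbf P)=\log2$ and $\theta\le1/\ell_n+2^{-n}$. Both expressions in Theorem 2 are thus at least $\log2$.

Now take any code with $M\ge\ell_n$ distinct words, and choose the state uniformly among the $\ell_n$-element subsets of the code. The output is the unordered pair of two independent uniform codewords, so the average error is at least $(1-1/M)/2$. Hence $C_{\rm av}=C_{\max}=0$. ∎

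## 6. Proof of Theorem 3

**(a)** This is the random-code formula of Theorem 1, since $\mathcal V_{\rm av}=\{W_s\}$.

**(b)** Choose $\mathbf P$ and $R$ with $\kappa<R<I(\mathbf P;\mathcal V_{\rm av})$, and let $L=e^{nR}$. Fix $\delta>0$ and a smallest $\delta$-net. For large $n$, each net channel $V$ has its own $\delta$-bracket $(a_V,b_V)$. So the net has $\log N\le\log K_n(\delta)=o(L)$.

Apply Lemma 5 to the net with $M=\lfloor\delta^2L\rfloor$. In state $s$, the receiver uses the decoder of a net point within distance $\delta$ of $s$. The average error is at most $8\delta$. Together with (a), this gives $C_{\rm av}=C_{\rm LC}$. Doubly exponential union bounds of this kind go back to Ahlswede [8]; see [9] for a recent use with general wiretap channels.

For sharpness, fix $\beta\in(0,1)$ and put $k=\lfloor2^{\beta n}\rfloor$. A state is a nonempty set $s\subseteq\mathbb F_2^n$ with $|s|\le k$. The output is $x+Z$, with $Z$ uniform on $s$. There are at most $2^{nk}$ states, so $\kappa\le\beta\log2$.

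The uniform input has $i_s=\log(2^n/|s|)$. When $|s|=k$, any code succeeds with probability at most $2^n/(kM)$. By (a), $C_{\rm LC}=(1-\beta)\log2$. We claim that

$$
C_{\rm av}=\begin{cases}(1-\beta)\log2,&\beta<1/2,\\0,&\beta\ge1/2.\end{cases}
$$

The first case follows from $\kappa<C_{\rm LC}$.

For the second, take a code with $M$ distinct words and average error at most $1/2$. Then $M\le2^{n+1}/k\le8k$. Let $s$ consist of $j=\min(M,k)\ge M/8$ codewords. For distinct $x,x'\in s$, input $x$ with noise $x'$ gives the same output as input $x'$ with noise $x$. The average error is therefore at least

$$
\frac1{Mj}\binom j2=\frac{j-1}{2M}\ge\frac1{16}-\frac1{2M}.
$$

This proves the claim. At $\beta=1/2$ we have $\kappa\le C_{\rm LC}$ and $C_{\rm av}=0$, so the first part of (b) forces $\kappa=C_{\rm LC}$.

**(c)** Suppose $|S_n|\le k$. Then $\kappa=0$, so (a) and (b) give $C_{\rm av}=C_{\rm LC}$. A code with average error $\lambda$ has $M^{-1}\sum_m\max_se_s(m)\le k\lambda$. Discarding half the words shows that $C_{\max}=C_{\rm av}$.

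Now let $k_n\to\infty$ and put $j=\lfloor\min(\log_2k_n,\sqrt n)\rfloor$. The states are the strings $s\in\{0,1\}^j$. If the input begins with $s$, its remaining bits are replaced by zeros. Otherwise it passes unchanged.

Under the uniform input, $i_s=n\log2$ with probability at least $1-2^{-j}$, so $C_{\rm LC}=\log2$. A code with maximal error below $1/2$ has at most one word with each prefix. Hence $M\le2^{\sqrt n}$ and $C_{\max}=0$. ∎

**Remark.** The maximal-error formula for memoryless AVCs deduced in [1] also fails. Let the input and state letters lie in $\{0,1,2\}$, with output $y=\mathbf 1[x=s]$. The claimed capacity $\max_P\min_sI(X;Y|s)$ is at least $h(1/3)>0$. But for any two words, some state sequence differs from both in every position. Both words then produce the all-zero output, so $C_{\max}=0$.

## 7. An application without receiver information

Additive noise with a known state is treated in [1, Example 2]. Theorem 2 gives an explicit answer when the state is unknown.

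**Corollary.** Let $G$ be a finite abelian group, and let $Y=X+Z$ in $G^n$. The noise is independent of the input, with law $\nu_s$ from an arbitrary family, and the receiver has no state information. Put

$$
H_0=\inf\Big\{\limsup_n\tfrac1n\log|F_n|:\ F_n\subseteq G^n,\ \inf_s\nu_s(F_n)\to1\Big\}.
$$

Then $C_{\rm av}=C_{\rm ran}=\log|G|-H_0$.

*Proof.* Take random codes with error $\lambda\to0$. Let $\bar e(u)$ be the expected average error when the noise equals $u$, and let $F_n=\{u:\bar e(u)\le1/2\}$. Then $\nu_s(F_n)\ge1-2\lambda$ for all $s$, and

$$
\frac{|F_n|}2\le\sum_u(1-\bar e(u))=\mathbb E\,\frac1M\sum_m|D_m|\le\frac{|G|^n}M.
$$

So $C_{\rm ran}\le\log|G|-H_0$.

If $H_0=\log|G|$, there is nothing more to prove. Otherwise take admissible sets $F_n$ with $r=\limsup n^{-1}\log|F_n|<\log|G|$. It suffices to code for the channel $y=x+u$ with state $u\in F_n$, to which Theorem 2 applies.

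Let $P$ be uniform. For a law $q$ on $F_n$ and $Z\sim q$, the information density is $\log(|G|^nq(Z))$. Also $\Pr[q(Z)\le e^{-n\gamma}/|F_n|]\le e^{-n\gamma}$. Hence $I(\mathbf P;\mathcal V_{\rm av})\ge\log|G|-r$.

Finally, $W_{U(X)}(\cdot|X')$ is supported on $X'+F_n$. Since $X$ is uniform and independent of $X'$,

$$
\theta(P)\le\sup_U\mathbb E\,W_{U(X')}(X'+F_n\,|\,X)=\frac{|F_n|}{|G|^n}\to0.
$$

Theorem 2 gives $C_{\rm av}\ge\log|G|-r$. ∎

In [1, Example 4] every noise word is a state. Then $H_0=\log|G|$, and the corollary recovers the zero capacity noted there.

## References

1. S. Loyka and C. D. Charalambous, "A general formula for compound channel capacity," *IEEE Trans. Inf. Theory* 62(7), 2016; arXiv:1604.01434.
2. S. Verdú and T. S. Han, "A general formula for channel capacity," *IEEE Trans. Inf. Theory* 40(4), 1994.
3. T. S. Han, *Information-Spectrum Methods in Information Theory*, Springer, 2003.
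4. I. Csiszár and P. Narayan, "The capacity of the arbitrarily varying channel revisited: positivity, constraints," *IEEE Trans. Inf. Theory* 34(2), 1988.
5. I. Csiszár and J. Körner, "On the capacity of the arbitrarily varying channel for maximum probability of error," *Z. Wahrsch. Verw. Gebiete* 57, 1981.
6. O. Kosut and J. Kliewer, "Finite blocklength and dispersion bounds for the arbitrarily-varying channel," arXiv:1801.03594.
7. R. Ahlswede, "A note on the existence of the weak capacity for channels with arbitrarily varying channel probability functions and its relation to Shannon's zero error capacity," *Ann. Math. Statist.* 41, 1970.
8. R. Ahlswede, "Elimination of correlation in random codes for arbitrarily varying channels," *Z. Wahrsch. Verw. Gebiete* 44, 1978.
9. H. Boche, N. Cai, Y. Chen and M. Geitz, "Cryptographic and information-theoretic security capacities for general arbitrarily varying wiretap channels," arXiv:2605.06751.
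10. K. Fan, "Minimax theorems," *Proc. Natl. Acad. Sci. USA* 39, 1953.
11. "Information-spectrum methods for multiple-access channels, Part II: ε-capacity regions in the mixed finite-alphabet case," arXiv:2611.16653.
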